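\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{cor*}{Corollary}
\newenvironment{rem}{\par\medskip\noindent\textsl{Remark.}}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ha}[1]{\mathcal{H}_{#1}}
\newcommand{\JW}[1]{f^{(#1)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Et}{\widetilde{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Recognizing the extended Haagerup planar algebra at arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
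\maketitle

\begin{abstract}
We prove that a subfactor planar algebra whose principal graph agrees with an extended Haagerup graph through depth $9$ is the extended Haagerup planar algebra or its dual. Nothing is assumed about the index, the depth, or the rest of the graph. Equivalently, above index $4$ this pair of planar algebras is determined by the dimensions of its $8$-box and $9$-box spaces. The main tool is a new construction of Q-systems at initial triple points of chirality $1$ with a univalent vertex. The same construction bounds the supertransitivity of a finite depth subfactor with annular multiplicities $*10$ in terms of the algebraic degree of its index, however large the index is.
\end{abstract}

\section{Introduction}

The standard invariant of an irreducible finite index subfactor is a subfactor planar algebra \cite{planar}. Its principal graphs and its index retain far less information, and the first few depths of the principal graphs retain less still. A truncated graph gives a lower bound for the index, but as a rule it gives no upper bound. For this reason most classification theorems for subfactors start by bounding the index.

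The first such theorem above index $4$ is Haagerup's \cite{haagerup}. His list of candidates below $3+\sqrt3$ contains a family of graph pairs $\Ha{0},\Ha{1},\dots$, which differ only in the length of the initial arm. The pair $\Ha0$ belongs to the Haagerup subfactor \cite{AH}, and the pairs from $\Ha2$ on do not occur \cite{AY}. Bigelow, Morrison, Peters and Snyder \cite{BMPS} proved that exactly one subfactor planar algebra has principal graphs $\Ha1$. This \emph{extended Haagerup} planar algebra has index about $4.377$ and is $7$-supertransitive. The classification was later extended to index $5$ (see \cite{JMS}) and to index $5\frac14$ \cite{AMP}. It follows that any other subfactor whose graphs begin like $\Ha1$ has index above $5\frac14$.

Through depth $9$, the two graphs of $\Ha1$ are
\begin{equation}\label{eq:graphs}
\begin{tikzpicture}[baseline=-1mm,scale=.55]
\draw (0,0)--(7,0)--(8,.5)--(9,.5) (7,0)--(8,-.5)--(9,-.5);
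\foreach \x in {0,...,7} \filldraw (\x,0) circle (1mm);
\foreach \y in {.5,-.5} {\filldraw (8,\y) circle (1mm); \filldraw[fill=white] (9,\y) circle (1.3mm);}
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[baseline=-1mm,scale=.55]
\draw (0,0)--(7,0)--(8,.5)--(9,.9) (8,.5)--(9,.1) (7,0)--(8,-.5);
\foreach \x in {0,...,7} \filldraw (\x,0) circle (1mm);
\foreach \y in {.5,-.5} \filldraw (8,\y) circle (1mm);
\foreach \y in {.9,.1} \filldraw[fill=white] (9,\y) circle (1.3mm);
\end{tikzpicture}\,.
\end{equation}
We allow any continuation, finite or infinite, at the open vertices. In Jones's terminology, these graphs and their translates have \emph{annular multiplicities $*10$}. Several results about such graphs hold at every index. Jones \cite{quadratic} related the dimensions at the branch point to a rotational eigenvalue, and Snyder \cite{snyder} weakened the hypotheses of that formula. Morrison, Penneys, Peters and Snyder \cite{MPPS} excluded certain families of continuations. Morrison \cite{hexagon} showed that in the $3$-supertransitive case there is a cycle by depth $6$, except for the Haagerup subfactor. All of these leave infinitely many continuations of \eqref{eq:graphs} undecided.

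Our main result decides all of them.

\begin{maintheorem}
Let $\cP$ be a subfactor planar algebra. If one of its principal graphs agrees through depth $9$ with one of the graphs \eqref{eq:graphs}, then $\cP$ is the extended Haagerup planar algebra or its dual.
\end{maintheorem}

The Temperley--Lieb algebras on $8$ and $9$ strands have dimensions $1430$ and $4862$. The theorem shows that extended Haagerup is the solution of an extremal problem.

\begin{cor*}
Let $\cP$ be a subfactor planar algebra of index greater than $4$ with $\dim\cP_{8,+}>1430$. Then $\dim\cP_{9,+}\ge4880$, with equality if and only if $\cP$ is the extended Haagerup planar algebra or its dual.
\end{cor*}

The corresponding statement for the Haagerup planar algebra is false. For every $m\ge6$, the principal graphs of the subgroup subfactor for $S_{m-1}\subset S_m$ agree with $\Ha0$ through depth $5$.

One would like to know that $7$ is the largest supertransitivity compatible with annular multiplicities $*10$. We do not prove this. We do show, in Theorem \ref{thm:degree}, that in finite depth the supertransitivity is bounded by a function of the degree of the index over $\mathbb Q$. The size of the index does not enter.

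Both theorems come from building a second subfactor out of a hypothetical one. Suppose that the index is at least $5$. We show that the rotational eigenvalue at the branch point is $1$, and that the even vertices on the path to the univalent vertex then add up to a Q-system. For the graphs \eqref{eq:graphs} we can determine a large piece of the fusion graph for modules over this Q-system. We then compute the dimension of one module in two ways and get different answers.

Some analogies guided the argument, although the proofs do not depend on them. The Q-system is a finite quotient of the equatorial Podle\'s sphere \cite{podles}, viewed as an algebra over Temperley--Lieb as in \cite{DY}. It behaves like a tight spherical design \cite{DGS}, and our use of it is modelled on the nonexistence proofs for tight designs \cite{BD}. The polynomials in \S\ref{sec:ladder} are among the zonal spherical functions of \cite{koornwinder}. Lemma \ref{lem:count} is a unitary counterpart of the Euler form estimate for quiver representations and deformed preprojective algebras \cite{CBH}.

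In \S\ref{sec:background} we fix notation and state the results we quote. These include the existence of the extended Haagerup planar algebra and the classification below index $5$. In \S\ref{sec:main} we deduce the main theorems from four statements whose proofs are postponed. The Q-system is constructed in \S\ref{sec:halving}, the rotational eigenvalue is determined in \S\ref{sec:chirality}, and the two obstructions are proved in \S\ref{sec:properties}. No computer calculation is needed beyond those in the quoted results.

\section{Background}\label{sec:background}

\subsection{Projections and Q-systems}

Throughout, $\cP$ is a subfactor planar algebra with modulus $d=[2]=q+q^{-1}$, where $q>1$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$. We write $N=d^2$ for the index, $\tr$ for the unnormalized trace, and $\|x\|^2=\tr(x^*x)$. The two-click rotation is $\rho$, and the one-click rotation is $\rho^{1/2}$.

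We work in the semisimple rigid C$^*$-$2$-category of projections of $\cP$ and their direct sums, and call its $1$-morphisms \emph{objects}. The single strand is $X$, the empty diagram is $\one$, and tensor products of objects are written by juxtaposition. Shadings are omitted when the context determines them. We write $|Z|$ for the dimension of an object, and
$$(Y,Z)=\dim\Hom(Y,Z).$$
This pairing extends bilinearly to formal differences of objects. The \emph{depth} of a simple object is the least $j$ for which it occurs in $X^j$. The Jones--Wenzl projections $\JW j$ need not be simple, but they have dimension $[j+1]$ and satisfy the Clebsch--Gordan rules.

A \emph{connected Q-system} is an associative unital algebra object $A$ with $(\one,A)=1$, whose multiplication $\mu$ satisfies $(\mu\otimes1)(1\otimes\mu^*)=\mu^*\mu$ and for which $\mu\mu^*$ is a scalar. We use the following standard fact \cite{longo,mueger}. Given such an $A$, one can add a third shading to the $2$-category so that $A\cong K\Kb$ as algebras, for a simple object $K$. The larger $2$-category is again semisimple, rigid and C$^*$, and the dimensions and spherical traces extend to it. The right $A$-module endomorphisms of $ZA$ are the maps $x\otimes1_{\Kb}$ with $x\in\End(ZK)$. If $\cP$ has finite depth, then the larger $2$-category has finitely many simple objects, and all dimensions in it are algebraic integers.

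\subsection{Annular multiplicities}

A box is \emph{uncappable} if joining any two adjacent boundary points gives zero. For $j\ge1$ let $a_j$ be the dimension of the space of uncappable $j$-boxes. Since $d>2$, Jones's decomposition into annular modules \cite{annular} gives
\begin{equation}\label{eq:annular}
\dim\cP_{r,\pm}=\frac1{r+1}\binom{2r}{r}+\sum_{j=1}^r a_j\binom{2r}{r-j}.
\end{equation}
We say that $\cP$ has \emph{annular multiplicities $*10$ at depth $n$} if $a_j=0$ for $j<n$, $a_n=1$ and $a_{n+1}=0$. In that case the uncappable $n$-boxes are the multiples of one element $S$, and $\rho(S)=\omega S$ for a root of unity $\omega$, the \emph{chirality}. For $r\le n+1$, the space $\cP_{r,\pm}$ is spanned by diagrams containing at most one copy of $S$.

The next theorem is due to Haagerup \cite{haagerup} and Jones \cite{quadratic}. See \cite[\S3.2 and Lemma 3.3]{MPPS} for this form of it.

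\begin{thm}\label{thm:jones}
Suppose that $\cP$ has annular multiplicities $*10$ at depth $n\ge4$. Then $n$ is even, and the following hold after possibly replacing $\cP$ by its dual. There are decompositions into distinct simple objects $\JW n=P+Q$ in $\cP_{n,+}$ and $\JW n=P_1+P_2$ in $\cP_{n,-}$, and distinct simple objects $R_1,R_2$ of depth $n+1$, with
$$XQ\cong\JW{n-1},\qquad XP\cong\JW{n-1}\oplus R_1\oplus R_2,\qquad P_iX\cong\JW{n-1}\oplus R_i.$$
We may number $P_1,P_2$ so that $\Delta=|P_2|-|P_1|$ lies in $[0,1]$. If $\omega=1$ then $\Delta=1$.
\end{thm}

We always choose the shading as in this theorem, and we write $n=2k$. Then $|Q|=[n]/[2]$ and $|P|=[n+2]/[2]$. These dimensions differ, so the half turn $\rho^k$ fixes $P$ and $Q$. Hence $\omega^k=1$ and $QX\cong\JW{n-1}$. We normalize $S$ by
$$S=Q-\frac{[n]}{[2][n+1]}\JW n.$$
The object that will become a Q-system is
\begin{equation}\label{eq:A}
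A=\bigoplus_{a=0}^kA_a,\qquad\text{where } A_a=\JW{2a}\text{ for }a<k,\text{ and } A_k=Q.
\end{equation}

\begin{lem}\label{lem:mult}
Suppose that $\cP$ has annular multiplicities $*10$ at depth $n\ge8$.
\begin{enumerate}
\item In $\cP_{n+2,+}$, the projection $\JW{n+2}$ is the sum of one copy of $\JW{n-2}$, two copies of $P$, and simple objects of depth $n+2$.
\item $(P_i,\JW{n+2})=1$ for $i=1,2$.
\item $(A,\JW{2r})=1$ for $0\le r\le k+1$, and $(A,\JW{n+4})=5$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_j=(\one,\JW{2j})$. The multiplicity of $\JW{2n}$ in the Temperley--Lieb decomposition of $X^{2n+2}$ is $2n+1$. So \eqref{eq:annular} gives $c_0=c_n=c_{n+1}=1$, and $c_j=0$ for $0<j<n$. When $a\equiv b\pmod2$, Frobenius reciprocity gives
$$(\JW a,\JW b)=\sum_{j=|a-b|/2}^{(a+b)/2}c_j.$$
It also gives $(Q,\JW{j+1})+(Q,\JW{j-1})=(\JW{n-1},\JW j)$ for odd $j$. Therefore $(Q,\JW{n+2})=0$ and $(Q,\JW{n+4})=2$. Parts (1) and (3) follow; the summands $\JW{n-4}$, $\JW{n-2}$ and $Q$ contribute $1$, $2$ and $2$ to $(A,\JW{n+4})$. For (2), note that $\JW{n+1}\cong\JW{n-1}\oplus R_1\oplus R_2$, so that $(P_i,\JW{n+2})+1=(P_iX,\JW{n+1})=2$.
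\end{proof}

\subsection{Index less than 5}

We need one consequence of the classification below index $5$, which incorporates the theorem of \cite{BMPS}.

\begin{thm}[see \cite{JMS}]\label{thm:five}
The $7$-supertransitive subfactor planar algebras with index in $(4,5)$ are the Temperley--Lieb planar algebras, the extended Haagerup planar algebra, and its dual.
\end{thm}

\section{Uniqueness and boundedness}\label{sec:main}

The construction of the Q-system does not require $a_{n+1}=0$, so we state it under a weaker hypothesis.

\begin{assumption}\label{ass:one}
We have $n=2k\ge4$, and $\JW j$ is simple for $j<n$. There are decompositions into distinct simple objects $\JW n=P+Q$ in $\cP_{n,+}$ and $\JW n=P_1+P_2$ in $\cP_{n,-}$, with $|Q|=[n]/[2]$ and $|P_2|=|P_1|+1$.
\end{assumption}

By Theorem \ref{thm:jones}, this holds when $\cP$ has annular multiplicities $*10$ at depth $n\ge4$ and $\omega=1$. The value of $|Q|$ implies $XQ\cong\JW{n-1}$ and $QX\cong\JW{n-1}$.

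\begin{thm}\label{thm:Q}
If Assumption \ref{ass:one} holds, then $A=\one\oplus\JW2\oplus\dots\oplus\JW{n-2}\oplus Q$ has the structure of a connected Q-system.
\end{thm}

\begin{prop}\label{prop:chirality}
If $\cP$ has annular multiplicities $*10$ at depth $n\ge8$ and $N\ge5$, then $\omega=1$.
\end{prop}

\begin{prop}\label{prop:eight}
There is no $\cP$ with annular multiplicities $*10$ at depth $8$, $N\ge5$ and $\omega=1$.
\end{prop}

\begin{prop}\label{prop:prime}
Suppose that Assumption \ref{ass:one} holds with $k\ge6$, and that $\cP$ has finite depth. Let $m$ be the largest odd integer less than $k$. Then there is no prime of $\mathbb Q(q^2)$ modulo which $q^2$ has multiplicative order $m$.
\end{prop}

Theorem \ref{thm:Q} is proved in \S\ref{sec:halving} and Proposition \ref{prop:chirality} in \S\ref{sec:chirality}. The other two propositions are deduced from Theorem \ref{thm:Q} in \S\ref{sec:properties}.

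\begin{thm}\label{thm:main}
Let $\cP$ be a subfactor planar algebra. If one of its principal graphs agrees through depth $9$ with one of the graphs \eqref{eq:graphs}, then $\cP$ is the extended Haagerup planar algebra or its dual.
\end{thm}

\begin{proof}
Each graph in \eqref{eq:graphs} properly contains an affine Dynkin diagram, so the index is greater than $4$. On either graph $\JW7$ is simple, $\JW8$ is a sum of two distinct simple objects, and $\JW9$ is a sum of three. Hence $\cP$ has annular multiplicities $*10$ at depth $8$. Propositions \ref{prop:chirality} and \ref{prop:eight} show that $N<5$, and Theorem \ref{thm:five} applies.
\end{proof}

The corollary in the introduction follows in the same way. If $\dim\cP_{8,+}>1430$, then $a_j\ne0$ for some $j\le8$. So \eqref{eq:annular} gives $\dim\cP_{9,+}\ge4862+18$, with equality exactly when $\cP$ has annular multiplicities $*10$ at depth $8$.

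\begin{thm}\label{thm:degree}
For each $D$ there is a number $n(D)$ with the following property. Let $\cP$ be a finite depth subfactor planar algebra with annular multiplicities $*10$ at depth $n$, whose index is greater than $4$ and has degree at most $D$ over $\mathbb Q$. Then $n\le n(D)$.
\end{thm}

\begin{proof}
We may assume $n\ge12$. Then $N\ge5$ by Theorem \ref{thm:five}, so $\omega=1$ by Proposition \ref{prop:chirality}, and Assumption \ref{ass:one} holds. Since $q^2+q^{-2}=N-2$, the number $q^2$ is an algebraic unit of degree at most $2D$. It is not a root of unity. Schinzel \cite{schinzel} proved that if a nonzero algebraic integer $\xi$ is not a root of unity, and $m$ exceeds a constant depending only on the degree of $\xi$, then $\xi$ has order exactly $m$ modulo some prime of $\mathbb Q(\xi)$. By Proposition \ref{prop:prime}, this bounds $k$ in terms of $D$.
\end{proof}

\section{The halving construction}\label{sec:halving}

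In this section we prove Theorem \ref{thm:Q}. We never write down the multiplication. Instead we describe what will turn out to be a left module structure on $A$, and recover the multiplication by counting dimensions.

\begin{defn}
A \emph{halved object} is an object $Z$, unshaded on the left, together with a projection $p\in\End(XZ)$ whose left partial trace over $X$ is $\frac d2\cdot1_Z$. We write $Z^+$ and $Z^-$ for the ranges of $p$ and $1-p$. For halved objects $(Z,p)$ and $(Z',p')$, put
$$\Hom_h(Z,Z')=\{\phi\in\Hom(Z,Z'):\ p'(1\otimes\phi)=(1\otimes\phi)p\}.$$
\end{defn}

These morphisms are closed under composition and adjoints. If $Z$ is halved, then so is $ZU$, using $p\otimes1_U$. Bending strands on the right gives $\Hom_h(ZU,Z')\cong\Hom_h(Z,Z'\overline U)$.

\begin{lem}\label{lem:count}
We have $\dim\Hom_h(Z,Z')\ge(Z,Z')-(Z^-,Z'^+)$.
\end{lem}

\begin{proof}
Let $\phi\in\Hom(Z,Z')$ and $\Phi=1\otimes\phi$. The condition on partial traces gives
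$$\|p'\Phi(1-p)\|^2-\|(1-p')\Phi p\|^2=\|p'\Phi\|^2-\|\Phi p\|^2=\tfrac d2\|\phi\|^2-\tfrac d2\|\phi\|^2=0.$$
So $\Hom_h(Z,Z')$ is the kernel of the linear map $\phi\mapsto p'\Phi(1-p)$, which takes values in $\Hom(Z^-,Z'^+)$.
\end{proof}

For the rest of this section Assumption \ref{ass:one} is in force. Let $T$ and $T'$ be the two shadings of $\JW1\oplus\JW3\oplus\dots\oplus\JW{n-1}$, with $T'$ unshaded on the left. Then $XA\cong2T$ and $AX\cong2T'$, and
\begin{equation}\label{eq:TX}
TX\cong XT'\cong\one\oplus2\JW2\oplus\dots\oplus2\JW{n-2}\oplus P_1\oplus P_2.
\end{equation}

Each $\JW{2a+1}$ occurs in $XA$ once inside $XA_a$ and once inside $XA_{a+1}$. Let $p$ act on these two copies by the matrix $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. The off-diagonal entries have partial trace zero, because the $A_a$ are distinct simple objects. So $(A,p)$ is a halved object, with $A^\pm\cong T$. An endomorphism of $A$ is a scalar on each $A_a$, and it commutes with $p$ only if consecutive scalars agree. Thus
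\begin{equation}\label{eq:simple}
\Hom_h(A,A)=\mathbb C.
\end{equation}

The next lemma is where the hypothesis $|P_2|=|P_1|+1$ is used.

\begin{lem}\label{lem:right}
We have $\Hom_h(A\JW2,A)\ne0$.
\end{lem}

\begin{proof}
We first halve $T'$. In the decomposition \eqref{eq:TX}, let $p'$ be $1$ on $\one$ and on $P_1$, and $0$ on $P_2$. For $0<a<k$, the two copies of $\JW{2a}$ lie in $X\JW{2a-1}$ and $X\JW{2a+1}$. On them let $p'$ be a rank one projection whose diagonal entries are, in this order,
$$\frac{[2a+1]-1}{2[2a+1]}\qquad\text{and}\qquad\frac{[2a+1]+1}{2[2a+1]}.$$
For $0\le a<k$, the compression of $p'$ to $X\JW{2a+1}$ has trace
$$\frac{[2a+1]+1}2+\frac{[2a+3]-1}2=\frac d2\,[2a+2].$$
For $a=k-1$ this uses $|P_1|=([n+1]-1)/2$. So $(T',p')$ is a halved object.

Now $T'^-\cong\JW2\oplus\dots\oplus\JW{n-2}\oplus P_2$ and $(AX)^+\cong TX$. By Lemma \ref{lem:count},
$$\dim\Hom_h(T',AX)\ge2k-(2k-1)=1.$$
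If $\phi$ is a nonzero element of this space, then $\phi\phi^*$ is neither zero nor invertible, since $AX\cong2T'$. Hence $\Hom_h(AX,AX)$ has dimension at least $2$. This space is isomorphic to $\Hom_h(A,A)\oplus\Hom_h(A\JW2,A)$, and the lemma follows from \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $\iota\colon\one\to A$ be the inclusion. The \emph{restriction} of $\phi\in\Hom_h(AU,Z)$ is $\phi(\iota\otimes1)\in\Hom(U,Z)$. A morphism is determined by its restriction. Indeed, if the restriction vanishes, then the bent morphism $\tilde\phi\in\Hom_h(A,Z\overline U)$ kills $\iota$. So does $\tilde\phi^*\tilde\phi$, which is a scalar by \eqref{eq:simple}. Hence $\phi=0$.

Let $A'$ be the sum of those $A_a$ for which $\Hom_h(AA_a,A)\neq0$. It contains $A_0\oplus A_1$ by Lemma \ref{lem:right}. Decomposing $U$ into simple objects, we see that the restrictions of the elements of $\Hom_h(AU,A)$ are exactly the maps $U\to A'$. Let $\mu\in\Hom_h(AA',A)$ restrict to the inclusion of $A'$. Restricting $\mu(\mu\otimes1)$ shows that $\mu$ maps $A'A'$ into $A'$.

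We claim that if $A_0\oplus A_1\subseteq B\subseteq A'$ and $\mu$ maps $BB$ into $B$, then $B=A$. The inclusion of $XB$ in $XA$ is $(1\otimes\mu)(1\otimes\iota\otimes1_B)$, and
$$p\,(1\otimes\mu)(1\otimes\iota\otimes1_B)=(1\otimes\mu)\big(p(1\otimes\iota)\otimes1_B\big).$$
The range of $p(1\otimes\iota)$ lies in $X(A_0\oplus A_1)$, so the range of the right hand side lies in $XB$. Thus $XB$ is invariant under the self-adjoint operator $p$. The projection onto $B$ therefore lies in $\Hom_h(A,A)$, and the claim follows from \eqref{eq:simple}.

In particular $A'=A$, so $\mu$ is a map $AA\to A$ with $\mu(\iota\otimes1)=1$. In each of the equations
$$\mu(1\otimes\iota)=1,\qquad\mu(\mu\otimes1)=\mu(1\otimes\mu),\qquad(\mu\otimes1)(1\otimes\mu^*)=\mu^*\mu,$$
the two sides are morphisms of halved objects with the same restriction. The restrictions are $\iota$, $\mu$ and $\mu^*$ respectively. So all three equations hold. Finally, $\mu\mu^*$ is a scalar by \eqref{eq:simple}.
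\end{proof}

We record two further properties of the multiplication.

\begin{lem}\label{lem:graded}
The map $\alpha$ that acts on $A_a$ by $(-1)^a$ is an algebra automorphism. The component $A_aA_1\to A_b$ of $\mu$ vanishes unless $b=a\pm1$. For $b=a+1\le k$ it is a nonzero multiple of the projection $A_{a+1}$.
\end{lem}

\begin{proof}
Conjugation by $1\otimes\alpha$ exchanges $p$ and $1-p$. So $\alpha\mu(\alpha\otimes\alpha)$ is a morphism of halved objects with the same restriction as $\mu$, and the two are equal. Hence the component in question vanishes when $b-a$ is even. It vanishes for $|b-a|>1$ by consideration of depths.

The space $\Hom(A_aA_1,A_{a+1})$ is spanned by the projection $A_{a+1}$. If this component of $\mu$ were zero, then $A_1$ would generate a subalgebra of $A_0\oplus\dots\oplus A_a$. That contradicts the claim in the previous proof.
\end{proof}

\begin{rem}
For the Asaeda--Haagerup planar algebra, $n=6$ and the fixed subalgebra of $\alpha$ is $\one\oplus\JW4$. Its dimension is $5+\sqrt{17}$. This is the index of the subfactor through which Grossman, Izumi and Snyder \cite{GIS} related that planar algebra to a quadratic category.
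\end{rem}

\section{Chirality from rotation}\label{sec:chirality}

In this section we prove Proposition \ref{prop:chirality}. So $\cP$ has annular multiplicities $*10$ at depth $n\ge8$, and $N\ge5$. We will use the estimates
\begin{equation}\label{eq:estimates}
\frac{[j+2]}{[j]}>q^2>2.6,\qquad[n-1]\ge[7]=N^2(N-5)+6N-1\ge6N-1.
\end{equation}

Let $V\colon X^{n-2}\to X^{n+2}$ be $S$ with $n+2$ strands pointing up and its marked point on the left. Let $G=VV^*$, which consists of two copies of $S$ joined by $n-2$ strands. Since $V^*V=\frac{\tr(S^2)}{[n-1]}\JW{n-2}$, we have $\|G\|^2=\tr(S^2)^2/[n-1]$. The same computation applies to any diagram of two copies of $S$ joined by $n-2$ parallel strands, whatever its shading.

Let $\pi$ be the orthogonal projection onto the uncappable $(n+2)$-boxes. It commutes with rotation, and it kills every diagram in which a strand joins two adjacent boundary points. The next two lemmas together force $\omega=1$.

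\begin{lem}\label{lem:upper}
If $\omega\ne1$, then $\|\pi G\|^2\le\frac1{25}\|G\|^2$.
\end{lem}

\begin{proof}
Let $U_j$ be the diagram with a cup and a cap on strands $j$ and $j+1$. Since $QX$ is simple,
$$d\,(Q\otimes1)U_n(Q\otimes1)=Q\otimes1,$$
where the constant is found by taking the right partial trace. Substitute the definition of $S$, and expand using the formula
$$\JW n=\sum_{j=1}^n(-1)^{n-j}\frac{[j]}{[n]}\,U_j\cdots U_{n-1}(\JW{n-1}\otimes1)$$
of \cite{FK}. Modulo Temperley--Lieb diagrams, we obtain
\begin{multline}\label{eq:jelly}
d\,(S\otimes1)U_n(S\otimes1)\equiv S\otimes1\\
+\sum_{j=1}^n(-1)^{n+1-j}\frac{[j]}{[n+1]}\Big(U_j\cdots U_n(S\otimes1)+(S\otimes1)U_n\cdots U_j\Big).
\end{multline}
This is a version of the one-strand relation of \cite{BMPS}.

Moving the marked point of $S$ two regions clockwise multiplies a diagram by $\omega^{\pm1}$. Write this scalar as $\sigma^2$. Let $\check S\in\cP_{n,-}$ be $\sigma^{-1}$ times a copy of $S$ whose marked point is one region clockwise from the left side. Then $\check S$ is self-adjoint, and so is
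$$\Theta=(1\otimes S\otimes1)(\check S\otimes U_1)(1\otimes S\otimes1)\in\cP_{n+2,-},$$
where $U_1$ is drawn on two strands. This is a column of three copies of $S$. Consecutive copies are joined by $n-1$ strands, and the two remaining strands of the middle copy leave on the left.

Apply \eqref{eq:jelly} to the upper two copies, and then apply $\pi$. All terms but two vanish, because they put a cap on the lowest copy of $S$ or join two adjacent boundary points. The term $(S\otimes1)U_n\cdots U_2$ gives two copies of $S$ joined by $n-2$ strands, with a coefficient of absolute value $t=[2]/[n+1]$. The term $S\otimes1$ gives $G$ rotated by one click, except that the upper marked point is two regions clockwise from its position in $G$. Its coefficient is therefore $\sigma^{-1}\sigma^2$. Thus
$$d\,\pi\Theta=\sigma\rho^{\pm1/2}(\pi G)+\eta,\qquad\|\eta\|\le t\|G\|.$$
Both $\pi\Theta$ and $\pi G$ are self-adjoint. Subtracting the adjoint of this equation and rotating by one click gives
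\begin{equation}\label{eq:almost}
\|(\rho^{\pm1}-\sigma^{-2})\pi G\|\le2t\|G\|.
\end{equation}

A half turn of $G$ moves the two marked points by $n+2$ and $n-2$ regions. Hence $\rho^{k+1}G=\omega^{\pm n}G=G$, and $\pi G$ is a sum of eigenvectors of $\rho$ whose eigenvalues are $(k+1)$-st roots of unity. On the other hand, $\sigma^{-2}$ is a $k$-th root of unity different from $1$. So \eqref{eq:almost} implies
$$\|\pi G\|\le\frac{t}{\sin\frac{180^\circ}{k(k+1)}}\,\|G\|.$$
For $k=4$ we have $[9]>15N$ by \eqref{eq:estimates}, so $t<1/(15\sqrt5)<0.03$, while $\sin9^\circ>0.15$. Each time $k$ increases by one, $t$ is divided by more than $2.6$ and the sine by at most $(k+2)/k\le1.5$. So the ratio is always at most $1/5$.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\|\pi G\|^2\ge\frac1{17}\|G\|^2$.
\end{lem}

\begin{proof}
We construct an uncappable element with a large component along $G$. Let $F=\JW{n+2}\in\cP_{n+2,+}$. Using Lemma \ref{lem:mult}(1), let $\Pi_0$ and $\Pi_P$ be the isotypic subprojections of $F$ for $\JW{n-2}$ and $P$. Then $G$ is a multiple of $\Pi_0$. The remainder $z=F-\Pi_0-\Pi_P$ is the central projection belonging to the objects of depth $n+2$. Put $\Pi_i=z(1\otimes P_i\otimes1)$ for $i=1,2$, so that $z=\Pi_1+\Pi_2$.

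We have $XP_iX\cong\JW{n-2}\oplus\JW n\oplus XR_i$. The part of $XR_i$ of depth at most $n$ is one copy of $P$. Hence $\Pi_i$ has trace
$$e_i=N|P_i|-[n-1]-[n+1]-|P|.$$
Let $Q'$ be either $Q\otimes1\otimes1$ or $1\otimes1\otimes Q$, and let $\Sigma=1\otimes(P_2-P_1)\otimes1$. Write $M=[n-1]$. We claim the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\Pi&\tr(\Pi)&\tr(\Pi Q')&\tr(\Pi\Sigma)\\\hline
\Pi_0&M&M|P|/[n+1]&-M\Delta/[n+1]\\
\Pi_i&e_i&0&(-1)^ie_i\\
\Pi_P&2|P|&|P|-|Q|&-2\Delta
\end{array}
\]
For the first row, $\tr(\Pi_0Q')=M\tr(S^2Q)/\tr(S^2)$, and $S$ is proportional to $|P|Q-|Q|P$. The last entry is found in the same way from $\check S$, which is proportional to $|P_2|P_1-|P_1|P_2$. For the second row, $QXX$ and $XXQ$ have no summands of depth $n+2$. The third row is obtained by subtracting the others from
$$\tr(FQ')=\frac{[n+3]}{[n+1]}|Q|\qquad\text{and}\qquad\tr(F\Sigma)=\frac{[n+3]}{[n+1]}\Delta.$$

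Define $y=\Pi_0-\beta\Pi_P+y_1\Pi_1+y_2\Pi_2$, where
$$\beta=\frac{M|P|}{[n+1](|P|-|Q|)},\quad y_1e_1+y_2e_2=2\beta|P|-M,\quad y_2e_2-y_1e_1=\Delta\Big(\frac M{[n+1]}-2\beta\Big).$$
We check below that $e_i>0$. By the table, $y$ is orthogonal to $1$, to $\Sigma$ and to both choices of $Q'$. A diagram with at most one $S$ survives compression by $F$ only if it is the identity, or a copy of $S$ together with two vertical strands. Since $y=FyF$, it follows that $y$ is orthogonal to every diagram with at most one $S$. The $(n+1)$-box spaces are spanned by such diagrams, so every cap of $y$ is zero. Thus $y$ is uncappable.

It remains to estimate $\|y\|$, using \eqref{eq:estimates}. Since $|P|>2|Q|$, we have $\beta<2M/[n+1]<1$. Hence $2\beta|P|<4M$ and $2\beta^2|P|<4M$. The equations for $y_1$ and $y_2$ have right hand sides of absolute value at most $3M$ and $2$, so $|y_ie_i|\le2M$. Using $|P_i|\ge([n+1]-1)/2$ and $|P|<(1-1/N)[n+1]$, we find
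$$e_i\ge\Big(\frac N2-2+\frac1N\Big)[n+1]-M-\frac N2\ge(0.7\cdot2.6-1-0.1)M>\frac23M.$$
Therefore $\|y\|^2\le M+4M+6M+6M=17M$. Since $\tr(y\Pi_0)=M=\|\Pi_0\|^2$, the Cauchy--Schwarz inequality gives $\|\pi\Pi_0\|^2\ge\|\Pi_0\|^2/17$.
\end{proof}

This completes the proof of Proposition \ref{prop:chirality}.

\section{Properties of the Q-system}\label{sec:properties}

Throughout this section Assumption \ref{ass:one} holds, and $A=K\Kb$ is the Q-system of Theorem \ref{thm:Q}.

\subsection{The ladder operator}\label{sec:ladder}

Since $\mu$ is a morphism of halved objects, $p$ is a right $A$-module endomorphism of $XA$. So $2p-1=s\otimes1_{\Kb}$, where $s\in\End(XK)$ is self-adjoint, has square $1$, and has left partial trace $0$. We draw $s$ as a \emph{dot} on the $K$ strand, with two legs to the left. Its eigenobjects $K_1$ and $K_{-1}$ satisfy
\begin{equation}\label{eq:K1}
XK=K_1\oplus K_{-1},\qquad K_{\pm1}\Kb\cong T,\qquad|K_{\pm1}|=\tfrac d2|K|.
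\end{equation}
We also have $|K|^2=|A|=2|T|/d=2[k][k+1]/[2]$.

Turning both legs of a dot upwards gives a map $v\colon K\to\JW2K$ with $v^*v=d$. Turning both downwards gives $v^*$. Let $v^a\colon K\to X^{2a}K$ be the $K$ strand with $a$ dots and all legs turned upwards. For $0\le a\le k$, put
$$v_a=(A_a\otimes1)v^a\colon K\to A_aK,\qquad h_a=v_a^*v_a\in\mathbb R.$$
For a simple object $U$ we have $(K,UK)=(A,U)$. In particular, the left action of $A_1$ on $K$ is a multiple of $v^*$. By associativity and Lemma \ref{lem:graded}, the action of $A_a$ on $K$ is a multiple of $v_a^*$. That action is nonzero, so $h_a>0$ and $v_a$ spans $\Hom(K,A_aK)$.

Let $\bar v_a\colon\Kb A_a\to\Kb$ be the half turn of $v_a$, and put
$$E_a=(\bar v_a\otimes1_K)(1_{\Kb}\otimes v_a)\in\End(\Kb K),\qquad E=E_1.$$
These operators are self-adjoint. The diagram for $E^a$ is a ladder with $a$ double rungs. Since $E$ is a unitary placed between a cup and a cap, its operator norm is at most $d$.

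We will also use $\Et=1_K\otimes E\in\End(AK)$. The map $1_K\otimes\bar v_1$ is a nonzero multiple of right multiplication by $A_1$, because $\Hom(\Kb A_1,\Kb)$ is one dimensional. So Lemma \ref{lem:graded} has the following consequence.

\begin{lem}\label{lem:Et}
The operator $\Et$ maps $A_aK$ into $A_{a-1}K\oplus A_{a+1}K$, and hence anticommutes with $\alpha\otimes1$. For $a<k$, its component in $A_{a+1}K$ is a nonzero multiple of $(A_{a+1}\otimes1)(1\otimes v)$.
\end{lem}

Define monic polynomials $g_0=1$, $g_1=x$, \dots, $g_k$ by
$$g_{a+1}=xg_a-b_ag_{a-1},\qquad b_a=\frac{[2a]^2}{[2a-1][2a+1]}\qquad(1\le a<k).$$

\begin{lem}\label{lem:spectrum}
The operator $E$ has $k+1$ distinct eigenvalues, and its eigenobjects $W_x\subset\Kb K$ are simple and pairwise non-isomorphic. The spectrum is symmetric about $0$, with $KW_{-x}\cong KW_x$ and $W_d=\one$. Moreover $E_a=g_a(E)$, and
\begin{equation}\label{eq:orth}
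\sum_x|W_x|\,g_a(x)g_b(x)=\delta_{ab}\,\frac{|A|\,h_a^2}{|A_a|},\qquad h_a=\prod_{j=1}^a\frac{[2j]}{[2j-1]}\qquad(0\le a,b\le k).
\end{equation}
\end{lem}

\begin{proof}
Closing up the $\Kb$ strand in $E_aE_b$ produces a map between $A_a$ and $A_b$. This map is zero if $a\ne b$, and is the scalar $|K|h_a/|A_a|$ if $a=b$. Hence $\tr(E_aE_b)=\delta_{ab}|A|h_a^2/|A_a|$. The algebra $\End(\Kb K)$ has dimension $(A,A)=k+1$, so the $E_a$ form a basis of it.

The complement of $A_a$ in $X^{2a}$ contains no $A_b$ with $b\ge a$. So $v^a-v_a$ is a sum of maps that factor through the $v_b$ with $b<a$, and $E^a-E_a$ is a linear combination of the corresponding $E_b$. Thus $E$ generates $\End(\Kb K)$, which proves the first assertion. It also follows that $E_a$ is obtained by evaluating at $E$ the monic orthogonal polynomial of degree $a$ for the weights $|W_x|$.

The eigenobjects of $\Et$ are the $KW_x$, so the symmetry follows from Lemma \ref{lem:Et}. On the summand $\one$ of $\Kb K$, the operator $E_a$ acts by $h_a$. In particular $W_d=\one$.

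By symmetry, the three term recurrence has the form $E_{a+1}=EE_a-b_a'E_{a-1}$, where $b_a'=\tr(E_a^2)/\tr(E_{a-1}^2)$. Put $r_a=h_a/h_{a-1}$. For $a<k$ we have $b_a'=r_a^2[2a-1]/[2a+1]$, and evaluating the recurrence on $\one$ gives
$$r_{a+1}=d-r_a\frac{[2a-1]}{[2a+1]}.$$
Since $r_1=d$, induction shows that $r_a=[2a]/[2a-1]$ for $a\le k$. Hence $b_a'=b_a$.
\end{proof}

\subsection{The fusion graph when $n=8$}

In this subsection and the next, $\cP$ has annular multiplicities $*10$ at depth $8$, and $\omega=1$. We show that the graph of left multiplication by $X$ looks as follows near $K_0=K$.
$$\begin{tikzpicture}[scale=.9,baseline=0]
\draw (0,0)--(1,.7)--(5,.7)--(6,0)--(5,-.7)--(1,-.7)--(0,0) (5,.7)--(6,1.2) (5,-.7)--(6,-1.2);
\filldraw (0,0) circle (.7mm) node[left] {$K_0$};
\foreach \x in {1,...,5} {\filldraw (\x,.7) circle (.7mm) node[above] {$K_{\x}$}; \filldraw (\x,-.7) circle (.7mm) node[below] {$K_{-\x}$};}
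\filldraw[fill=white] (6,0) circle (.9mm) node[right=1mm] {$C$};
\filldraw[fill=white] (6,1.2) circle (.9mm) node[right=1mm] {$L_+$};
\filldraw[fill=white] (6,-1.2) circle (.9mm) node[right=1mm] {$L_-$};
\end{tikzpicture}$$

\begin{lem}\label{lem:graph}
There are distinct simple objects $K_j$ (for $|j|\le5$), $C$, $L_+$ and $L_-$ with
$$XK_j\cong K_{j-1}\oplus K_{j+1}\quad(|j|\le4),\qquad XK_{\pm5}\cong K_{\pm4}\oplus C\oplus L_\pm.$$
If we put $K_{\pm6}=C\oplus L_\pm$, then $|K_j|=\frac12(q^j+q^{-j})|K|$ for $|j|\le6$.
\end{lem}

\begin{proof}
Starting from \eqref{eq:K1}, define formal differences $K_j$ by the recurrence $XK_j=K_{j-1}+K_{j+1}$. They have the stated dimensions, and
\begin{equation}\label{eq:string}
\JW rK_j=K_{j-r}+K_{j-r+2}+\dots+K_{j+r}.
\end{equation}
By Frobenius reciprocity and Lemma \ref{lem:mult}(3),
$$(\JW rK,\JW rK)=\sum_{i=0}^r(A,\JW{2i})=\begin{cases}r+1&\text{if }r\le5,\\11&\text{if }r=6.\end{cases}$$
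In particular $K_1$ and $K_{-1}$ are distinct simple objects. Suppose that the $K_j$ with $|j|<r$ are simple objects, where $r\ge2$. Then $K_{\pm(r-2)}$ occurs in $XK_{\pm(r-1)}$ by reciprocity, so $K_{\pm r}$ are actual objects. Thus $\JW rK$ is a sum of $r+1$ nonzero objects. For $r\le5$ these must be simple and distinct. Reciprocity also shows that $K_{\pm6}$ contain no $K_j$ with $|j|\le4$. Hence
\begin{equation}\label{eq:even}
(K_6+K_{-6},K_6+K_{-6})=11-5=6.
\end{equation}

Next let $a,b\in\{1,-1\}$ and $r\le4$. By \eqref{eq:string}, $(\JW rK_a,\JW rK_b)$ is $r+1$ if $a=b$, and is $r$ otherwise. So $(K_a\Kb_b,\JW{2r})=1$, except that it is $0$ when $r=0$ and $a\ne b$. Now $K_a\Kb_a\oplus K_a\Kb_{-a}\cong TX$ is given by \eqref{eq:TX}. Each of the two summands therefore contains exactly one of $P_1$ and $P_2$. They have the same dimension, so the first contains $P_1$. Writing $\theta=K_1-K_{-1}$, we conclude that
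$$\theta\,\overline\theta=2(\one+P_1-P_2).$$
Since $K_6-K_{-6}=\JW5\theta$, Lemma \ref{lem:mult}(2) gives
\begin{equation}\label{eq:odd}
(K_6-K_{-6},K_6-K_{-6})=2\sum_{i=0}^5(\one+P_1-P_2,\JW{2i})=2.
\end{equation}

By \eqref{eq:even} and \eqref{eq:odd}, we have $(K_6,K_{-6})=1$ and $(K_6,K_6)+(K_{-6},K_{-6})=4$. If one of $K_{\pm6}$ were simple, it would be a proper summand of the other, although their dimensions agree. So each has two simple summands, and they share exactly one.
\end{proof}

Let $\gamma_\pm\colon C\to X^6K$ be isometries along the two paths from $K$ to $C$. They form an orthonormal basis of $\Hom(C,\JW6K)$, and $(1\otimes s)\gamma_\pm=\pm\gamma_\pm$. The next lemma says that $Q$ detects the cycle in the graph.

\begin{lem}\label{lem:winding}
Let $z=(1_{X^6}\otimes v^*)(Q\otimes1_K)(1_{X^6}\otimes v)$. Then $\gamma_+^*z\gamma_-\ne0$.
\end{lem}

\begin{proof}
We first show that $\End(X^6K)$ is spanned by diagrams that consist of the $K$ strand with some dots, ordinary strands to its left, and at most one copy of $S$. By bending strands, it is enough to show this for $\Hom(K,X^{12}K)$. That space is spanned by the maps $(\phi\otimes1)v_a$ with $\phi\in\Hom(A_a,X^{12})$.

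If $a\le3$, then $\phi$ has at most $18$ boundary points. So it is a combination of diagrams with at most one $S$. Now let $a=4$. Bending down the last output strand of $Q$ gives a nonzero map $QX\to X^7$. This is a multiple of an isometry, because $QX$ is simple. So every map $QX\to X^{11}$ factors through it. Bending back, we get $\phi=(\psi\otimes1_X)Q$ for some $\psi\colon X^7\to X^{11}$, which again has $18$ boundary points. Finally $v_4=(\JW8\otimes1)v^4$, because $(K,PK)=0$. This proves the spanning statement.

Consider the linear functional $\lambda(y)=\gamma_+^*y\gamma_-$ on $\End(X^6K)$. It is nonzero. It vanishes on any diagram in which a strand joins two consecutive points among the twelve endpoints of $X$ strands. For two endpoints on the same edge, this is because $C$ does not occur in $X^4K$. For the two leftmost endpoints, it is because $K_5\not\cong K_{-5}$.

Take a diagram $y$ from the spanning set, and remove its closed loops. We may assume that no strand joins $S$ to itself, since otherwise $y=0$. The twelve endpoints and the legs of the dots are cyclically ordered around the region to the left of $K$. Suppose that some strand does not end on $S$. On a side of it that does not contain $S$, take an innermost strand. This joins two consecutive points, and there are four cases.
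\begin{itemize}
\item It joins two endpoints. Then $\lambda(y)=0$.
\item It joins the two legs of one dot. Then $y=0$.
\item It joins two consecutive dots. Then both dots can be removed, since $s^2=1$.
\item It joins the highest or lowest dot to the nearest endpoint. Then $y$ is $(1\otimes s)y'$ or $y'(1\otimes s)$, where $y'$ has one dot fewer, and $\lambda(y)=\pm\lambda(y')$.
\end{itemize}
By induction on the number of dots, $\lambda$ vanishes on diagrams without $S$. If every strand ends on $S$, then there are exactly two dots, because $S$ has $16$ legs. The diagram is then $y_0=(1\otimes v^*)(S\otimes1)(1\otimes v)$. So by the same induction, $\lambda(y_0)=0$ would imply $\lambda=0$. Hence $\lambda(y_0)\neq0$. Since $Q-S$ lies in Temperley--Lieb, $\lambda(z)=\lambda(y_0)$.
\end{proof}

\subsection{Computing one dimension twice}

By Lemma \ref{lem:spectrum}, the eigenvalues of $E$ are $\pm d$, $\pm x$ and $0$, for some $x$ with $0<x<d$. Let $W=W_x$.

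\begin{lem}\label{lem:KW}
The object $KW$ is the direct sum of $K_0$, $K_{\pm2}$, $K_{\pm4}$, $C$, and a subobject of $L_+\oplus L_-$.
\end{lem}

\begin{proof}
The operator $\Et$ exchanges the even part $(\one\oplus\JW4\oplus Q)K$ of $AK$ with the odd part $(\JW2\oplus\JW6)K$. So in each part, the $x^2$-eigenobject of $\Et^2$ is isomorphic to $KW$, and the $d^2$-eigenobject is isomorphic to $K$. The only other eigenvalue of $\Et^2$ is $0$. By \eqref{eq:string}, the odd part is
$$2K_0\oplus2K_2\oplus2K_{-2}\oplus K_4\oplus K_{-4}\oplus2C\oplus L_+\oplus L_-.$$
We must find the multiplicities in $KW$ of the summands other than $L_\pm$. First, $(K_0,KW)=(\Kb K,W)=1$.

For $a=1,2$, let $\gamma\colon K_{\pm2a}\to\JW{2a}K$ be an isometry, so that $(1\otimes s)\gamma=\pm\gamma$. The map $\eta=(1\otimes v)\gamma$ satisfies $\eta^*\eta=d$. Decompose it according to
$$\JW{2a}\JW2\cong\JW{2a-2}\oplus\JW{2a}\oplus\JW{2a+2}.$$
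The first component is zero, since $K_{\pm2a}$ does not occur in $\JW{2a-2}K$. The map $\kappa\colon\JW{2a}\JW2\to\JW{2a}$ given by a single cap satisfies
$$\kappa\kappa^*=\frac{[2a+1]}{[2a]}-\frac1{[2]}=\frac{[2a+2]}{[2][2a]},\qquad(\kappa\otimes1)\eta=\pm\gamma.$$
So the second component contributes $d[2a]/[2a+2]<d$ to $\eta^*\eta$, and the third component is nonzero. By Lemma \ref{lem:Et}, $\Et$ has a nonzero matrix entry between the copies of $K_{\pm2a}$ in $A_aK$ and in $A_{a+1}K$.

The object $K_{\pm4}$ occurs exactly once in the odd part. The object $K_{\pm2}$ occurs exactly once in the even part, because $K_{\pm2}\Kb=XT-A$ does not contain $Q$. On each of these summands $\Et^2$ is a nonzero scalar, which must be $x^2$. So each of $K_{\pm2}$ and $K_{\pm4}$ occurs once in $KW$.

Finally, $\Et^2$ acts on the two dimensional space $\Hom(C,\JW6K)$ with eigenvalues in $\{0,x^2\}$. Since $C$ does not occur in $\JW4K$, Lemma \ref{lem:Et} shows that its off-diagonal entry in the basis $\gamma_\pm$ is a nonzero multiple of $\gamma_+^*z\gamma_-$. By Lemma \ref{lem:winding} this matrix is not scalar. So $x^2$ occurs exactly once.
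\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eight}]
Put $u=N^2-5N+5$, so that $q^5+q^{-5}=du$. Since $N\ge5$, we have $u\ge N$.

The objects $L_+$ and $L_-$ have the same dimension, which we write as $\ell|K|$. Because $K_5$ occurs in $XL_+$, we have $\ell\ge u/2$. Lemmas \ref{lem:graph} and \ref{lem:KW} show that $|W|$ differs from
$$[5]+\tfrac12(q^6+q^{-6})=\tfrac12N(N-1)(N-3)$$
by $0$ or $\pm\ell$. Thus the number $\varepsilon=\frac12N(N-1)(N-3)-|W|$ satisfies
\begin{equation}\label{eq:gap}
\varepsilon=0\qquad\text{or}\qquad|\varepsilon|\ge N/2.
\end{equation}

On the other hand, Lemma \ref{lem:spectrum} gives the second and fourth moments of $E$:
$$2N+2|W|x^2=|A|\,b_1,\qquad2N^2+2|W|x^4=|A|\,b_1(b_1+b_2).$$
Here $|A|=2(N-2)[5]$, $b_1=N/(N-1)$ and $b_1+b_2=N(2N-5)/[5]$, with $[5]=N^2-3N+1$. Hence
$$|W|x^2=\frac{N(N^3-5N^2+6N-1)}{N-1},\qquad|W|x^4=\frac{N^2(2u+1)}{N-1}.$$
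Eliminating $x$, we find
$$|W|=\frac{(N^3-5N^2+6N-1)^2}{(N-1)(2u+1)},\qquad\varepsilon=\frac{(N-2)(Nu+1)}{2(N-1)(2u+1)}.$$
Therefore $0<\varepsilon<N/4$, which contradicts \eqref{eq:gap}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The argument depends on a coincidence. The multiplicities in Lemma \ref{lem:mult} control the fusion graph out to distance $k+2$ from $K$, while $\JW{n-2}K$ reaches distance $2k-2$. These are equal when $k=4$. For larger $k$, the summands of $KW_x$ can lie in a part of the graph that we do not know.
\end{rem}

\subsection{Integrality}

For larger $k$ we use instead that the numbers $|W_x|$ are algebraic integers. This requires finite depth.

\begin{proof}[Proof of Proposition \ref{prop:prime}]
We first identify the $k-1$ eigenvalues of $E$ other than $\pm d$. Let $\tilde g_0,\dots,\tilde g_{k-2}$ be the monic orthogonal polynomials for the weights $(d^2-x^2)|W_x|$. Then
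$$(x^2-d^2)\tilde g_j=g_{j+2}-\frac{h_{j+2}}{h_j}g_j,$$
because the right hand side vanishes at $\pm d$ and is orthogonal, for the weights $|W_x|$, to all polynomials of degree less than $j$. So the squared norm of $\tilde g_j$ is $h_{j+2}/h_j$ times that of $g_j$. By \eqref{eq:orth}, the recurrence is
$$\tilde g_{j+1}=x\tilde g_j-\frac{[2j][2j+4]}{[2j+1][2j+3]}\,\tilde g_{j-1}\qquad(1\le j\le k-2).$$
Its last term $\tilde g_{k-1}$ vanishes exactly at the eigenvalues in question. This is the recurrence of the monic continuous $q$-ultraspherical polynomials with base $q^4$ and parameter $q^6$. Their explicit form \cite[\S7.4]{GR} is
\begin{equation}\label{eq:ultra}
\tilde g_r(w+w^{-1})=\sum_{j=0}^r\binom rj_{\!q^4}\frac{(q^6;q^4)_j\,(q^6;q^4)_{r-j}}{(q^6;q^4)_r}\,w^{r-2j},
\end{equation}
where the first factor is a Gaussian binomial coefficient and $(q^6;q^4)_j=\prod_{i=1}^j(1-q^{2(2i+1)})$.

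Suppose that $q^2$ has order $m$ modulo some prime. Extend this prime to a valuation of $\overline{\mathbb Q}$; the words ``integral'' and ``unit'' will refer to that valuation. Then $q$ is a unit, and $[j]$ is a unit exactly when $m\nmid j$. Since $k\ge6$, we have $m\ge5$ and $3m>2k-1$, and $m$ divides neither $k$ nor $k+1$.

The coefficients in \eqref{eq:ultra} are symmetric under $j\mapsto r-j$. For $r=k-1$ and $j\le r/2$, cancelling $(q^6;q^4)_{r-j}$ leaves in the denominator only factors $1-q^{2i}$ with $i$ odd and $k+2\le i\le2k-1$. Such an $i$ lies strictly between $m$ and $3m$, so these factors are units. The extreme coefficients are $1$. Hence every root $w$ is a unit, and every eigenvalue of $E$ is integral.

Write $m=2a+1$. The polynomial $g_a$ has integral coefficients, and $h_a$ is a unit. The dimension $|K_1\Kb_1|=[2][k][k+1]/2$ is an algebraic integer whose numerator is a unit. So $2$ is a unit, and therefore $|A|=2[k][k+1]/[2]$ is a unit. By \eqref{eq:orth},
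$$\sum_x|W_x|\,g_a(x)^2=\frac{|A|\,h_a^2}{[m]}.$$
The left hand side is integral and the right hand side is not. This contradiction proves the proposition, and with it Theorem \ref{thm:degree}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMP} Afzaly, Morrison and Penneys, \emph{The classification of subfactors with index at most $5\frac14$}, Mem. Amer. Math. Soc. 284 (2023). arXiv:1509.00038.

\bibitem{AH} Asaeda and Haagerup, \emph{Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. 202 (1999).

\bibitem{AY} Asaeda and Yasuda, \emph{On Haagerup's list of potential principal graphs of subfactors}, Comm. Math. Phys. 286 (2009).

\bibitem{BD} Bannai and Damerell, \emph{Tight spherical designs I}, J. Math. Soc. Japan 31 (1979); \emph{II}, J. London Math. Soc. 21 (1980).

\bibitem{BMPS} Bigelow, Morrison, Peters and Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. 209 (2012). arXiv:0909.4099.

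\bibitem{CBH} Crawley-Boevey and Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{DY} De Commer and Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II}, J. Reine Angew. Math. 708 (2015).

\bibitem{DGS} Delsarte, Goethals and Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977).

\bibitem{FK} Frenkel and Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).

\bibitem{GR} Gasper and Rahman, \emph{Basic hypergeometric series}, second edition, Cambridge University Press, 2004.

\bibitem{GIS} Grossman, Izumi and Snyder, \emph{The Asaeda--Haagerup fusion categories}, J. Reine Angew. Math. 743 (2018).

\bibitem{haagerup} Haagerup, \emph{Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994.

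\bibitem{planar} Jones, \emph{Planar algebras, I}, New Zealand J. Math. 52 (2021). arXiv:math/9909027.

\bibitem{annular} Jones, \emph{The annular structure of subfactors}, in Essays on geometry and related topics, Monogr. Enseign. Math. 38 (2001). arXiv:math/0105071.

\bibitem{quadratic} Jones, \emph{Quadratic tangles in planar algebras}, Duke Math. J. 161 (2012). arXiv:1007.1158.

\bibitem{JMS} Jones, Morrison and Snyder, \emph{The classification of subfactors of index at most 5}, Bull. Amer. Math. Soc. 51 (2014). arXiv:1304.6141.

\bibitem{koornwinder} Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. 24 (1993).

\bibitem{longo} Longo, \emph{A duality for Hopf algebras and for subfactors I}, Comm. Math. Phys. 159 (1994).

\bibitem{hexagon} Morrison, \emph{An obstruction to subfactor principal graphs from the graph planar algebra embedding theorem}, Bull. London Math. Soc. 46 (2014). arXiv:1302.5148.

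\bibitem{MPPS} Morrison, Penneys, Peters and Snyder, \emph{Subfactors of index less than 5, part 2: triple points}, Internat. J. Math. 23 (2012). arXiv:1007.2240.

\bibitem{mueger} M\"uger, \emph{From subfactors to categories and topology I}, J. Pure Appl. Algebra 180 (2003).

\bibitem{podles} Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. 14 (1987).

\bibitem{schinzel} Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. 268/269 (1974).

\bibitem{snyder} Snyder, \emph{A rotational approach to triple point obstructions}, Anal. PDE 6 (2013). arXiv:1207.5090.

\end{thebibliography}

\end{document}
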